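\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Clust}{\mathbf{Clust}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp approximation threshold\\ for kernel clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel clustering asks for the maximum of $\sum_{i,j}a_{ij}b_{\sigma(i)\sigma(j)}$ over maps $\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}$, where $A=(a_{ij})$ is a centered positive semidefinite input matrix and $B=(b_{ij})$ is a fixed positive semidefinite matrix. Khot and Naor proved that, under the Unique Games Conjecture, the best approximation ratio achievable in polynomial time is an explicit geometric quantity $R(B)^2/C(B)$. We give a short proof of their theorem. It writes $C(B)$ as the supremum of $\E\Phi(Z)$ over centered Gaussian vectors $Z$, for an elementary function $\Phi$, and then completes a square, once for the algorithm and once for the hardness. No Hermite expansion is needed, and the classical central limit theorem takes the place of the invariance principle. With one more page the same argument gives NP-hardness, without passing through Unique Games.
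\end{abstract}

\section{Introduction}

The kernel clustering problem was introduced in machine learning by Song, Smola, Gretton and Borgwardt~\cite{SSGB}. Its input is a symmetric positive semidefinite $n\times n$ matrix $A=(a_{ij})$ that is \emph{centered}, meaning that its entries sum to zero. A symmetric positive semidefinite $k\times k$ matrix $B=(b_{ij})$ is fixed in advance and describes the structure that one hopes to find in $A$. The task is to estimate
\[
\Clust(A|B)=\max_{\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}}\ \sum_{i,j=1}^n a_{ij}b_{\sigma(i)\sigma(j)}.
\]

Khot and Naor found a constant factor approximation in~\cite{KN09}, and in~\cite{KN13} they determined the optimal factor for every $B$. It involves two parameters. Write $b_{ij}=\langle v_i,v_j\rangle$ with $v_1,\ldots,v_k\in\R^k$, and let $R(B)$ be the least radius of a Euclidean ball containing these vectors. With $\gamma_{k-1}$ denoting the standard Gaussian measure, let
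\[
C(B)=\sup_{A_1,\ldots,A_k}\ \sum_{i,j=1}^k b_{ij}\langle z_i,z_j\rangle,\qquad\text{where } z_i=\int_{A_i}x\,d\gamma_{k-1}(x)
\]
and $A_1,\ldots,A_k$ ranges over the measurable partitions of $\R^{k-1}$. We assume throughout that the $v_i$ are not all equal, since otherwise $\Clust(A|B)=R(B)=C(B)=0$. A partition into two half-spaces then shows that $C(B)>0$.

\begin{theorem}[Khot and Naor~\cite{KN13}]\label{thm:main}
For each such $B$ there is a polynomial time algorithm that maps every centered positive semidefinite matrix $A$ to a number $\Alg(A)$ with
\[
\Clust(A|B)\le \Alg(A)\le \frac{R(B)^2}{C(B)}\,\Clust(A|B).
\]
If the Unique Games Conjecture holds, then no polynomial time algorithm achieves a constant factor smaller than $R(B)^2/C(B)$.
\end{theorem}

The algorithm in~\cite{KN13} is analyzed through the Poisson kernel of the Hermite polynomials. The hardness proof there expands a function on a product space in an orthonormal basis, applies a noise operator, transfers the result to Gaussian space by the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, and then truncates and renormalizes it to obtain a fractional partition. It also uses the Khot--Regev form of the conjecture~\cite{KR} and a decoding argument from~\cite{KN09}. We know of no other proof for general $B$. The recent papers on the propeller conjecture~\cite{OAI-prop,Hei}, which evaluate $C(I_k)$, take the low-influence estimate or the hardness theorem from Khot and Naor.

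Our proof needs none of these steps. Beyond textbook facts, it quotes only the Lindeberg central limit theorem and the polynomial time solvability of semidefinite programs. It is built on the function
\begin{equation}\label{eq:Phi}
\Phi(y)=\max_{1\le j\le k}\big(2\langle v_j,y\rangle-|y|^2\big),
\end{equation}
where $|\cdot|$ is the Euclidean norm. We show that $C(B)$ is the supremum of $\E\Phi(Z)$ over centered Gaussian vectors $Z$. For the algorithm, we assign to each point the $v_j$ that attains~\eqref{eq:Phi} at a Gaussian projection of its vector in the semidefinite program. For the hardness, we must bound $\E|S|^2$, where $S$ is the linear part of a function $f$ with values in the convex hull of the $v_j$. Since $S$ is an orthogonal projection of $f$,
\[
\E|S|^2=\E\big[2\langle f,S\rangle-|S|^2\big]\le\E\Phi(S).
\]
The function $f$ has now disappeared, and $S$ is a sum of independent random vectors. If the summands are small, the central limit theorem bounds the right side by $C(B)+o(1)$.

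Several ingredients come from earlier work. The semidefinite program, the Unique Games reduction, and the use of a distribution determined by the smallest enclosing ball are those of~\cite{KN09,KN13}. For $B=I_k$, the duality between partitions and Gaussian maxima is in~\cite[Lemma~3.7]{KN09}; see also~\cite{OAI-prop,Hei}. Completing a square against a Gaussian projection is the method of Rietz~\cite{Rietz}, made algorithmic by Alon and Naor~\cite{AN}. The closest precedent for our hardness analysis is due to Bri\"et, Regev and Saket~\cite{BRS}, who treat the case $\{v_1,v_2\}=\{-1,1\}$ by passing to an operator norm and applying the Berry--Esseen theorem. Related arguments for the $L_p$ Grothendieck problem appear in~\cite{KNS,GRSW}. What we add is the observation that~\eqref{eq:Phi} carries these ideas over to every $B$, together with short decoding arguments.

We use the conjecture of Khot~\cite{Khot} in its basic form. An instance $\mathscr L$ with $q$ labels consists of a bipartite graph $(U,W,E)$ and a permutation $\pi_{uw}$ of $[q]=\{1,\ldots,q\}$ for each edge $(u,w)$. A labeling $\rho:U\cup W\to[q]$ satisfies $(u,w)$ if $\pi_{uw}(\rho(u))=\rho(w)$, and $\OPT(\mathscr L)$ is the largest fraction of edges satisfied by a labeling. The conjecture says that for every $\delta>0$ there is a $q$ for which no polynomial time algorithm distinguishes $\OPT(\mathscr L)\ge1-\delta$ from $\OPT(\mathscr L)\le\delta$.

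A proof of the conjecture was recently announced in~\cite{OAI-UG}. Combined with Theorem~\ref{thm:main} it gives NP-hardness, as noted for special matrices $B$ in~\cite{OAI-prop,Hei}. Our argument reaches this conclusion without using~\cite{OAI-UG}.

\begin{theorem}\label{thm:NP}
For each such $B$, it is NP-hard to approximate $\Clust(A|B)$ within any constant factor smaller than $R(B)^2/C(B)$.
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:UG} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:NP} is needed only for Theorem~\ref{thm:NP}.

\section{Preliminaries on $R(B)$ and $C(B)$}\label{sec:prelim}

A centered positive semidefinite matrix has zero row sums, and the moments of a partition satisfy $\sum_i z_i=0$. Hence a common translation of the $v_j$ changes none of $\Clust(A|B)$, $R(B)^2$ and $C(B)$, while a dilation multiplies all three by the same factor. The following standard fact provides a normalization.

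\begin{lemma}\label{lem:R}
After a translation of the $v_j$, there is a probability vector $p$ such that
\[
\sum_j p_jv_j=0\qquad\text{and}\qquad\sum_jp_j|v_j|^2=\max_j|v_j|^2=R(B)^2.
\]
\end{lemma}

\begin{proof}
Choose $p$ to maximize the variance $s=\sum_jp_j|v_j|^2-|\sum_jp_jv_j|^2$, and translate so that $\sum_jp_jv_j=0$. Mixing $p$ with the point mass at $j$, with weight $t$, gives variance $s+t(|v_j|^2-s)-t^2|v_j|^2$. Letting $t\to0$ shows that $|v_j|^2\le s$, so $R(B)^2\le\max_j|v_j|^2\le s$. Conversely, every point $c$ satisfies $\max_j|v_j-c|^2\ge\sum_jp_j|v_j-c|^2=s+|c|^2$, so $R(B)^2\ge s$.
\end{proof}

\emph{From now on we make this translation and rescale so that $R(B)=1$.} The $v_j$ are then linearly dependent, so we may regard $\V=\{v_1,\ldots,v_k\}$ as a subset of the unit ball of $\R^d$, where $d=k-1$. Define $\Phi:\R^d\to\R$ by~\eqref{eq:Phi}. For $v$ in the convex hull of $\V$ and $y\in\R^d$,
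\begin{equation}\label{eq:basic}
2\langle v,y\rangle-|y|^2\le\Phi(y)\le2|y|-|y|^2\le1.
\end{equation}

\begin{lemma}\label{lem:C}
$C(B)=\sup_Z\E\Phi(Z)$, where $Z$ ranges over the centered, possibly degenerate, Gaussian vectors in $\R^d$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^d$. The vectors $Z$ in question are, in law, the vectors $Mg$ with $M$ a $d\times d$ matrix. Given a partition, let $f=v_j$ on $A_j$ and put $T=\E[f(g)g^{\mathsf T}]=\sum_jv_jz_j^{\mathsf T}$. In terms of the Hilbert--Schmidt inner product,
\[
\sum_{i,j}b_{ij}\langle z_i,z_j\rangle=\|T\|_{\HS}^2
=\max_M\big(2\langle T,M\rangle_{\HS}-\|M\|_{\HS}^2\big)
=\max_M\E\big[2\langle f(g),Mg\rangle-|Mg|^2\big].
\]
Take the supremum over partitions and exchange it with the maximum over $M$. For fixed $M$, the best partition puts $x$ in $A_j$ for the least $j$ that maximizes $\langle v_j,Mx\rangle$, and its value is $\E\Phi(Mg)$.
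\end{proof}

\section{The Grothendieck inequality and the algorithm}\label{sec:alg}

Consider the semidefinite program
\[
\SDP(A)=\max\Big\{\sum_{i,j=1}^na_{ij}\langle x_i,x_j\rangle:\ x_1,\ldots,x_n\in\R^n\text{ are unit vectors}\Big\}.
\]

\begin{theorem}\label{thm:gro}
$C(B)\,\SDP(A)\le\Clust(A|B)\le R(B)^2\,\SDP(A)$.
\end{theorem}

The algorithm of Theorem~\ref{thm:main} therefore outputs $\Alg(A)=R(B)^2\,\SDP(A)$.

\begin{proof}
For $y,y'\in(\R^d)^n$ write $\langle y,y'\rangle_A=\sum_{i,j}a_{ij}\langle y_i,y'_j\rangle$. This form is symmetric and positive semidefinite, and $\Clust(A|B)=\max_{y\in\V^n}\langle y,y\rangle_A$.

If $y\in\V^n$, the Gram matrix of the $y_i$ has diagonal entries at most $1$. Raising them to $1$ gives a Gram matrix of unit vectors, and does not decrease the objective because $a_{ii}\ge0$. This proves the upper bound.

For the lower bound, let $x_1,\ldots,x_n$ attain $\SDP(A)$ and fix a $d\times d$ matrix $M$. Let $G$ be a $d\times n$ matrix of independent standard Gaussians and put $Z_i=MGx_i$, which is distributed as $Mg$. Let $y_i$ be the first $v_j$ that maximizes $\langle v_j,Z_i\rangle$. The vector $Z_j-\langle x_i,x_j\rangle Z_i$ is centered, and it is independent of $Z_i$ because $x_j-\langle x_i,x_j\rangle x_i$ is orthogonal to $x_i$. Consequently
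\[
\E\langle 2y_i-Z_i,Z_j\rangle=\langle x_i,x_j\rangle\,\E\langle2y_i-Z_i,Z_i\rangle=\langle x_i,x_j\rangle\,\E\Phi(Mg).
\]
Since $\langle y-Z,y-Z\rangle_A\ge0$, where $Z=(Z_1,\ldots,Z_n)$, we obtain
\begin{equation}\label{eq:round}
\Clust(A|B)\ge\E\langle y,y\rangle_A\ge\E\langle2y-Z,Z\rangle_A=\SDP(A)\,\E\Phi(Mg).
\end{equation}
Now take the supremum over $M$ and use Lemma~\ref{lem:C}.
\end{proof}

\begin{remark}
As in~\cite{KN13}, we treat $R(B)$ as a known constant. Semidefinite programs are solved only to a prescribed accuracy~\cite{GLS}, but this costs nothing in the ratio. Put $m=dn$, $r=\|G\|_{\HS}$ and $\kappa=\E r^2/(\E r)^2$. The pair $(y,Z/r)$ is a function of $G/r$, so it is independent of $r$. Replacing $Z$ by $(\kappa\,\E r)Z/r$ in~\eqref{eq:round} therefore multiplies both $\E\langle y,Z\rangle_A$ and $\E\langle Z,Z\rangle_A$ by $\kappa$, which improves the lower bound to $\kappa\, C(B)\,\SDP(A)$. The moments of the chi distribution give $\mathrm{Cov}(r,r^2)=\E r$ and $\mathrm{Var}(r^2)=2m$, so $\kappa\ge1+\frac1{2m}$ by Cauchy--Schwarz. Thus it suffices to overestimate $R(B)^2\,\SDP(A)$ by a factor of at most $1+\frac1{2m}$. As $\SDP(A)\ge\operatorname{tr}A\ge\max_{i,j}|a_{ij}|$, this can be done in polynomial time.
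\end{remark}

\section{Unique Games hardness}\label{sec:UG}

\begin{theorem}\label{thm:red}
For every $\e\in(0,1)$ there is a constant $K=K(\e,B)$ with the following property. For each fixed $q$, a polynomial time reduction maps Unique Games instances $\mathscr L$ with $q$ labels to rational centered positive semidefinite matrices $A$ such that
\[
(1-\e)\,\OPT(\mathscr L)^2\le\Clust(A|B)\le C(B)+\e+K\sqrt{\OPT(\mathscr L)}.
\]
\end{theorem}

Since $K$ does not depend on $q$, the conjecture then rules out every factor smaller than
\[
\frac{(1-\e)(1-\delta)^2}{C(B)+\e+K\sqrt\delta}.
\]
Letting $\delta\to0$ and then $\e\to0$ gives the hardness assertion of Theorem~\ref{thm:main}.

\subsection{The distribution on $\V$}

Approximate the vector $p$ of Lemma~\ref{lem:R} by a rational probability vector, closely enough that the resulting distribution $\mu$ on $\V$ has variance at least $1-\e$. Let $\Omega\subseteq\V$ be the support of $\mu$. We write $\|h\|$ for the $L_2(\mu)$ norm of a function $h:\Omega\to\R^d$. Thus the function $\xi(a)=a-\int x\,d\mu(x)$ satisfies $\|\xi\|^2\ge1-\e$. Below, $\omega=(\omega_1,\ldots,\omega_q)$ has law $\mu^q$.

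\subsection{The dictatorship test}

We use Lindeberg's theorem~\cite[Proposition~2.27]{vdV} in the following form. Suppose that each $S_m$ is a finite sum of independent centered random vectors in $\R^d$ of norm at most $\tau_m$, that $\tau_m\to0$, and that the covariance matrix of $S_m$ tends to $\Sigma$. Then $S_m$ converges in law to the centered Gaussian vector with covariance $\Sigma$.

\begin{lemma}\label{lem:clt}
There is a constant $K=K(\e,B)>0$ such that for every $q$ and all mean zero functions $h_1,\ldots,h_q:\Omega\to\R^d$,
\[
\E\,\Phi\Big(\sum_{i=1}^qh_i(\omega_i)\Big)\le C(B)+\e+K\max_i\|h_i\|.
\]
\end{lemma}

\begin{proof}
Otherwise, for each positive integer $m$ some sum $S_m$ violates the inequality with $K=m$. Since $\Phi\le1$, its summands have $L_2$ norm less than $1/m$, so they are bounded by $1/(m\sqrt{\min_{a\in\Omega}\mu(a)})$. Since $\E\Phi(S_m)>0$, inequality~\eqref{eq:basic} gives $\E|S_m|^2<4$. Along a subsequence, then, the covariances converge and $S_m$ tends in law to a centered Gaussian vector $Z$, with $\E|S_m|^2\to\E|Z|^2$. The function $\Phi(y)+|y|^2$ is continuous and is at most $2|y|$ in absolute value. Its values at the $S_m$ are therefore bounded in $L_2$, hence uniformly integrable. It follows that $\E\Phi(Z)=\lim\E\Phi(S_m)\ge C(B)+\e$, contradicting Lemma~\ref{lem:C}.
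\end{proof}

For $f:\Omega^q\to\R^d$ define
\[
f^{(i)}(a)=\E[f(\omega)\mid\omega_i=a]-\E f(\omega),\qquad\OBJ(f)=\sum_{i=1}^q\|f^{(i)}\|^2.
\]
By independence, $S=\sum_if^{(i)}(\omega_i)$ satisfies $\E|S|^2=\OBJ(f)=\E\langle f,S\rangle$. If $f$ takes values in the convex hull of $\V$, then~\eqref{eq:basic} gives $\OBJ(f)=\E[2\langle f,S\rangle-|S|^2]\le\E\Phi(S)$. For such $f$, the bound $\Phi\le1$ and Lemma~\ref{lem:clt} yield
\begin{equation}\label{eq:test}
\OBJ(f)\le1\qquad\text{and}\qquad\OBJ(f)\le C(B)+\e+K\max_i\|f^{(i)}\|.
\end{equation}

\subsection{The reduction}

Let $(u,w)$ be a uniformly random edge of $\mathscr L$. We write $\E_u$ for the average over its first endpoint, and $\E_{w|u}$ for the conditional average over its second endpoint. The set to be clustered is $W\times\Omega^q$, so a clustering is a family $F=(F_w)_{w\in W}$ of functions $F_w:\Omega^q\to\V$. Put
\[
F_u(\omega)=\E_{w|u}\,F_w\big(\omega_{\pi_{uw}^{-1}(1)},\ldots,\omega_{\pi_{uw}^{-1}(q)}\big),\qquad Q(F)=\E_u\,\OBJ(F_u).
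\]
Each $F_u$ takes values in the convex hull of $\V$, and by linearity
\begin{equation}\label{eq:avg}
F_u^{(i)}=\E_{w|u}\,F_w^{(\pi_{uw}(i))}.
\end{equation}
Applied to real-valued $F$, the same formulas define a nonnegative quadratic form with rational coefficients that vanishes on constants. Its matrix $A$ is therefore centered and positive semidefinite, and for fixed $q$ it can be computed in polynomial time. Summing over the $d$ coordinates gives $Q(F)=\langle F,F\rangle_A$ for $\R^d$-valued $F$. Hence $\Clust(A|B)$ is the maximum of $Q(F)$ over all clusterings.

\subsubsection*{Completeness}
Let $\rho$ be an optimal labeling, and let $\theta_u$ be the fraction of the edges at $u$ that it satisfies. Take $F_w(\omega)=\omega_{\rho(w)}$. Then $F_w^{(j)}$ equals $\xi$ if $j=\rho(w)$ and vanishes otherwise, so $F_u^{(\rho(u))}=\theta_u\xi$ by~\eqref{eq:avg}. Therefore
\[
Q(F)\ge\|\xi\|^2\,\E_u\theta_u^2\ge(1-\e)\,\OPT(\mathscr L)^2.
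\]

\subsubsection*{Soundness}
Let $F$ be any clustering. Give each $u\in U$ a label $\rho(u)$ that maximizes $\|F_u^{(i)}\|$ over $i$. Give each $w\in W$ a random label, equal to $j$ with probability at least $\|F_w^{(j)}\|^2$. This is possible because $\OBJ(F_w)\le1$. The expected fraction of satisfied edges is at most $\OPT(\mathscr L)$, so Jensen's inequality and~\eqref{eq:avg} give
\[
\OPT(\mathscr L)\ge\E_u\E_{w|u}\big\|F_w^{(\pi_{uw}(\rho(u)))}\big\|^2\ge\E_u\big\|F_u^{(\rho(u))}\big\|^2\ge\Big(\E_u\max_i\|F_u^{(i)}\|\Big)^2.
\]
Averaging~\eqref{eq:test} over $u$, we conclude that $Q(F)\le C(B)+\e+K\sqrt{\OPT(\mathscr L)}$. This proves Theorem~\ref{thm:red}, and with it Theorem~\ref{thm:main}.\qed

\section{NP-hardness}\label{sec:NP}

To prove Theorem~\ref{thm:NP} we keep $\e$, $\mu$, $\xi$ and $K$ as above, and replace the averaging in~\eqref{eq:avg} by projection onto a subspace, following~\cite{GRSW,BRS}. A Label Cover instance consists of a regular graph $(U,E)$ and, for each edge $e$ and each endpoint $u$ of $e$, a map $\pi_{eu}:[q]\to[q']$. A labeling $\rho:U\to[q]$ satisfies $e=\{u,w\}$ if $\pi_{eu}(\rho(u))=\pi_{ew}(\rho(w))$.

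\begin{theorem}[Smooth Label Cover~\cite{GRSW}, as stated in {\cite[Section~2]{BRS}}]\label{thm:slc}
For all $\zeta,\gamma>0$ there are integers $q,q'$, and an integer $t$ depending on $\zeta$ only, for which it is NP-hard to distinguish fully satisfiable instances from instances in which every labeling satisfies less than a $\zeta$ fraction of the edges. This holds for instances with the following two properties.
\begin{itemize}
\item Every fiber of every map $\pi_{eu}$ has at most $t$ elements.
\item For every vertex $u$ and all labels $i\ne i'$, at most a $\gamma$ fraction of the edges $e$ at $u$ have $\pi_{eu}(i)=\pi_{eu}(i')$.
\end{itemize}
\end{theorem}

Take $\zeta=(\e/(4K))^2$ and then $\gamma=(\e/(4Kt))^4$. Equip $U\times\Omega^q$ with the product of the uniform measure and $\mu^q$. Let $H$ be the space of functions $\sum_ih_{u,i}(\omega_i)$ of $(u,\omega)$, where the $h_{u,i}:\Omega\to\R$ have mean zero and satisfy
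\begin{equation}\label{eq:fold}
\sum_{i\in\pi_{eu}^{-1}(j)}h_{u,i}=\sum_{i\in\pi_{ew}^{-1}(j)}h_{w,i}\qquad\text{for all }e=\{u,w\}\in E\text{ and }j\in[q'].
\end{equation}
Let $P$ be the orthogonal projection onto $H$, acting coordinatewise on vector-valued functions, and set $Q(F)=\E|PF|^2$. The matrix $A$ of this form is positive semidefinite, and it is centered because $P$ annihilates constants. It is rational and can be computed in polynomial time by Gaussian elimination. As before, $\Clust(A|B)$ is the maximum of $Q(F)$ over $F:U\times\Omega^q\to\V$.

\subsubsection*{Completeness}
If $\rho$ satisfies every edge, take $F(u,\omega)=\omega_{\rho(u)}$. The coordinates of $F-\E F=\xi(\omega_{\rho(u)})$ lie in $H$, so $Q(F)=\|\xi\|^2\ge1-\e$.

\subsubsection*{Soundness}
Suppose that every labeling satisfies less than a $\zeta$ fraction of the edges, and let $F$ be any clustering. Write $PF=\sum_ih_{u,i}(\omega_i)$, where the $h_{u,i}$ are now $\R^d$-valued. Put $s_u^2=\sum_i\|h_{u,i}\|^2$ and $m_u=\max_i\|h_{u,i}\|$, and let $i_u$ attain this maximum. By~\eqref{eq:basic}, we have $Q(F)=\E[2\langle F,PF\rangle-|PF|^2]\le\E\Phi(PF)$. Using $\Phi\le1$, and Lemma~\ref{lem:clt} at each vertex, we get
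\begin{equation}\label{eq:np}
\E_us_u^2=Q(F)\le1\qquad\text{and}\qquad Q(F)\le C(B)+\e+K\,\E_um_u.
\end{equation}

Label the vertices independently as follows. With probability $\frac12$ the vertex $u$ receives $i_u$. Otherwise it receives $i$ with probability $\|h_{u,i}\|^2/s_u^2$, or any label if $s_u=0$. Let $p_e$ be the probability that $e$ is satisfied, so that $\E_ep_e\le\zeta$.

Let $\eta_{eu}$ be the largest value of $\min\{\|h_{u,i}\|,\|h_{u,i'}\|\}$ over pairs $i\ne i'$ in a common fiber of $\pi_{eu}$. Here and below an empty maximum is $0$. Then $\eta_{eu}^4$ is at most the sum of $\|h_{u,i}\|^2\|h_{u,i'}\|^2$ over those pairs. By the second property in Theorem~\ref{thm:slc} and Jensen's inequality, the average of $\eta_{eu}$ over the edges at $u$ is at most $\gamma^{1/4}s_u$.

Fix $e=\{u,w\}$ and take $j=\pi_{eu}(i_u)$ in~\eqref{eq:fold}. Apart from its largest term, the left sum has fewer than $t$ terms, each of norm at most $\eta_{eu}$. The same holds for the right sum with $\eta_{ew}$. The largest term on the left has norm $m_u$, and we write $b$ for the largest norm of a term on the right. Our labeling gives $b^2\le4p_es_w^2$, so the triangle inequality yields
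\[
m_u\le b+t(\eta_{eu}+\eta_{ew})\le2\sqrt{p_e}\,s_w+t(\eta_{eu}+\eta_{ew}).
\]
Average this over a uniformly random oriented edge. Both endpoints are uniform by regularity, so Cauchy--Schwarz and $\E_us_u^2\le1$ give
\[
\E_um_u\le2\sqrt\zeta+2t\gamma^{1/4}=\e/K.
\]
By~\eqref{eq:np}, $Q(F)\le C(B)+2\e$. It is thus NP-hard to distinguish $\Clust(A|B)\ge1-\e$ from $\Clust(A|B)\le C(B)+2\e$. Since $R(B)=1$ and $\e$ is arbitrary, Theorem~\ref{thm:NP} follows.\qed

\begin{thebibliography}{99}

\bibitem{AN} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.}, 35(4):787--803, 2006.

\bibitem{BRS} J.~Bri\"et, O.~Regev, and R.~Saket. Tight hardness of the non-commutative Grothendieck problem. \emph{Theory of Computing}, 13(15), 2017. arXiv:1412.4413.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, second edition, 1993.

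\bibitem{GRSW} V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu. Bypassing UGC from some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms}, 12(1), 2016.

\bibitem{Hei} S.~Heilman. On the propeller conjecture. arXiv:2610.32158, 2026.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{Proc. 34th STOC}, pages 767--775, 2002.

\bibitem{KN09} S.~Khot and A.~Naor. Approximate kernel clustering. \emph{Mathematika}, 55:129--165, 2009. arXiv:0807.4626.

\bibitem{KN13} S.~Khot and A.~Naor. Sharp kernel clustering algorithms and their associated Grothendieck inequalities. \emph{Random Structures Algorithms}, 42(3):269--300, 2013. arXiv:0906.4816.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Comput. System Sci.}, 74(3):335--349, 2008.

\bibitem{KNS} G.~Kindler, A.~Naor, and G.~Schechtman. The UGC hardness threshold of the $L_p$ Grothendieck problem. \emph{Math. Oper. Res.}, 35(2):267--283, 2010.

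\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.}, 171(1):295--341, 2010.

\bibitem{OAI-prop} OpenAI. The Gaussian propeller bound in every dimension. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OAI-UG} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Rietz} R.~E. Rietz. A proof of the Grothendieck inequality. \emph{Israel J. Math.}, 19:271--276, 1974.

\bibitem{SSGB} L.~Song, A.~Smola, A.~Gretton, and K.~Borgwardt. A dependence maximization view of clustering. In \emph{Proc. 24th ICML}, pages 815--822, 2007.

\bibitem{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
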